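\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{T}{Theorem}[section]
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Lem}[T]{Lemma}
\newtheorem{Cor}[T]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[T]{Remark}
\numberwithin{equation}{section}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\tTd}{\widetilde{\operatorname{Td}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\fM}{\mathfrak M}

\title{The limit of the Quillen metric\\ at an arbitrary singular fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Eriksson showed that, when Riemann surfaces degenerate, the logarithm of the Quillen norm is a multiple of $\log|t|$ up to a continuous function. We compute the value of this function at the singular fiber, with no hypothesis on the singularities of the fiber or of the total space. The answer consists of the Quillen metrics of the components of a normal crossings model, explicit integrals over them, and a constant determined by the monodromy eigenvalues. For a reduced Gorenstein fiber we obtain the Quillen metric of the normalization, corrected by one constant for each singularity. This extends Bismut's theorem on ordinary double points. We also compute the limit for projective degenerations of any dimension.
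\end{abstract}

\tableofcontents

\section{Introduction}
Let $f:X\to D$ be a family of compact Riemann surfaces over the unit disc which degenerates at the origin, and let $E$ be a hermitian holomorphic vector bundle of rank $r$ on $X$. A metric on the relative canonical bundle determines, for $t\neq0$, the Quillen metric on the determinant of the cohomology of $E$. Let $\sigma$ be a frame of this line bundle near $0$. Extending the theorem of Bismut and Bost \cite{BB} on nodal fibers, Eriksson \cite{Er} proved that if $X$ is normal and $f$ is a projective local complete intersection, then
\begin{equation}\label{eq:Er}
\log\|\sigma(t)\|_Q^2=-\frac{r\Delta_f}{12}\log|t|^2+\varphi(t)
\end{equation}
with $\varphi$ continuous.\footnote{This is the sign for $\det Rf_*E$. The opposite sign, printed in \cite{Er}, is the one for the dual line used in \cite{BB}.} Here $\Delta_f$ is the order of Deligne's discriminant. Removing the power of $|t|$ thus leaves a metric on the determinant of the cohomology of the singular curve $X_0$. The theorem does not say which metric this is. We determine it, and we drop the hypotheses on $X$ and $f$.

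To describe the result, let $\sum m_iZ_i$ be the central fiber of a normal crossings model. Its structure sheaf is filtered with quotients line bundles on the $Z_i$, so that a frame $\sigma$ for this model factors at $0$ as $\bigotimes\sigma_k$. Theorem \ref{thm:curves} has the form
$$\log\|\sigma(t)\|^2_Q=a\log|t|^2+\sum_k\log\|\sigma_k\|_Q^2-\frac r6\log\fM+(\text{explicit terms})+O(|t|^\epsilon).$$
The explicit terms are integrals over the $Z_i$ and contributions of the double points. The constant
$$\fM=\prod_i m_i^{-m_i\chi(Z_i^\circ)},\qquad Z_i^\circ=Z_i\setminus\bigcup_{j\ne i}Z_j,$$
depends only on the eigenvalues of the monodromy. In \cite{Er} these eigenvalues govern the terms which tend to zero; we find that they enter the constant term as well. If $X_0$ is reduced and Gorenstein, the formula becomes a comparison with the Quillen metric of the normalization, in which each singular point contributes a constant depending only on the germ of $f$ (Theorem \ref{thm:reduced}). For $y^a-x^b=t$ with $a,b$ coprime, the constant is $a^{a(b-1)}b^{b(a-1)}$. Finally, Theorem \ref{thm:general} gives the limit in every relative dimension.

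The limit has been identified before for double points. Bismut \cite{Bi} compared it with the Quillen metric of the normalization when $f$ is locally of the form $z_0z_1$, in any dimension, and Ma \cite{Ma} extended this to torsion forms. Freixas \cite{Fr} and Finski \cite{Fi} proved versions for nodal curves with cusp metrics. For arbitrary fibers in a smooth compact K\"ahler total space, Yoshikawa \cite{Y1} found the coefficient of $\log|t|^2$. He also expressed the limit, but through Quillen metrics of the compact total space and integrals over it, and not through the singular fiber. For recent work on the divergent terms see \cite{EF,Y2}.

From Bismut and Yoshikawa we take the use of the Bismut--Lebeau immersion theorem together with the Gauss map. We add three steps. A degeneration over a disc need not have any compactification, and we embed it instead as a divisor in a smooth projective family. We then localize the resulting formula to the central fiber. Lastly we compute the finite part of the Gauss map integrals on the conormal bundles of the strata. The first step uses projectivity. This is no restriction for curves, but in higher dimension we do not treat general K\"ahler degenerations over a disc.

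Section 2 fixes notation and states the theorems. Section 3 contains the first two steps and Section 4 the third. Section 5 specializes to curves. In Section 6 we deduce the leading coefficient of Deligne's discriminant for some families over $\bZ$, and compare with elliptic curves.

\section{Preliminaries and statement of the results}
We put $dd^c=\frac i{2\pi}\partial\bar\partial$ and $\ell=\log|t|^2$. We write $A(t)\approx B(t)$ if $A(t)-B(t)=O(|t|^\epsilon)$ for some $\epsilon>0$. The disc $D$ may be shrunk freely. Characteristic classes of hermitian bundles stand for their Chern forms. We use the power series
$$\psi(x)=\frac{1-e^{-x}}x=\Td(x)^{-1},\qquad R(x)=\sum_{k\text{ odd}}\Big(2\zeta'(-k)+\zeta(-k)\sum_{j=1}^k\frac1j\Big)\frac{x^k}{k!},$$
and we let $\rho=2\zeta'(-1)+\zeta(-1)$ be the first coefficient of $R$.

For an exact sequence $0\to A\to B\to C\to0$ of hermitian bundles, the Bott--Chern class $\tTd(A,B,C)$ is normalized by $dd^c\tTd=\Td(B)-\Td(A)\Td(C)$. The same convention applies to other characteristic classes \cite{BGS1,GS2}. The case $C=0$ defines the class $\tTd(F,F')$ of a change of metric. For a line bundle with $\|\cdot\|'^2=e^{-w}\|\cdot\|^2$ and Chern forms $x,x'$, it is
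\begin{equation}\label{eq:BCline}
\tTd(F,F')=w\,\frac{\Td(x')-\Td(x)}{x'-x}.
\end{equation}

For a compact K\"ahler manifold $Z$, let $\lambda(Z,E)=\det R\Gamma(Z,E)$ \cite{KM}. We write $Q_Z(\sigma)=\log\|\sigma\|_Q^2$, with the Quillen metric normalized as in \cite{BL}. Signs in isomorphisms of determinants play no role.

\begin{T}[Bismut--Gillet--Soul\'e \cite{BGS1}]\label{thm:BGS}
The Quillen metric is smooth in a smooth projective family. Under a change of the metrics on $TZ$ and $E$,
$$Q'_Z(\sigma)-Q_Z(\sigma)=-\int_Z\Big(\tTd(TZ,TZ')\ch(E)+\Td(TZ')\,\widetilde{\ch}(E,E')\Big).$$
\end{T}
As usual, we use this formula to define $Q_Z$ when the metric on $TZ$ is hermitian but not K\"ahler.

Let now $Z$ be a smooth compact divisor in a K\"ahler manifold $S$, with a hermitian metric on $TS$. Give $L=\cO(Z)$ a metric, let $s$ be its canonical section, and put $x=c_1(L)$ and $u=\log\|s\|^2$. The differential $ds$ defines an exact sequence $\cS_Z:0\to TZ\to TS|_Z\to L|_Z\to0$. Set
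\begin{equation}\label{eq:Qstar}
Q_Z^*(\sigma)=Q_Z(\sigma)-\int_Z\tTd(\cS_Z)\psi(x)\ch(E)+\int_Z\Td(TZ)R(x)\ch(E).
\end{equation}
This is independent of the metric on $TZ$, and involves only restrictions of bundles to $Z$.

\begin{T}[Bismut--Lebeau \cite{BL}, Theorem 0.1]\label{thm:BL}
Suppose that $S$ is compact and that $E$ is defined on $S$. For a non-zero element $\sigma$ of $\lambda(Z,E)\simeq\lambda(S,E)\otimes\lambda(S,E\otimes L^{-1})^{-1}$, let $Q_S(\sigma)$ be computed with the two Quillen metrics on the right. Then
$$Q_S(\sigma)=Q_Z^*(\sigma)+\int_S\Td(TS)\ch(E)\psi(x)\,u .$$
\end{T}
The Bott--Chern current has been made explicit by \cite[Theorem 3.17]{BGS2}; compare \cite[(5.5)]{Y1}. Since $dd^cu=\delta_Z-x$, the two sides vary in the same way with the metric on $TS$, which therefore need not be K\"ahler.

By a \emph{degeneration} we mean a proper flat map $f:X\to D$ which, over $D\setminus\{0\}$, is a submersion of manifolds with fibers of dimension $n$. A \emph{normal crossings model} is a resolution $\pi:Y\to X$, isomorphic over $D\setminus\{0\}$, such that $Y_0=\sum m_iZ_i$ with the $Z_i$ smooth and crossing normally. The $Z_i$ may be disconnected. We also write $f$ for $f\circ\pi$. Frames of the determinants of the cohomology of a bundle on $X$ and of its pull-back differ by a power of $t$ and a unit. It is therefore enough to consider a hermitian bundle $E$ of rank $r$ on $Y$ and a frame $\sigma$ of $\lambda(Y/D,E)$.

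Let $s_i$ be the canonical section of $L_i=\cO(Z_i)$. Choose metrics on the $L_i$ and put $x_i=c_1(L_i)$ and $u_i=\log\|s_i\|^2$. After adjusting one of the metrics we have
\begin{equation}\label{eq:norm}
\sum m_iu_i=\log|f|^2,\qquad \sum m_ix_i=0 .
\end{equation}
For a smooth form $\alpha$ put $[i,i](\alpha)=0$ and
$$[i,j](\alpha)=\int_{Z_j}u_i\,\alpha-\int_{Z_i}u_j\,\alpha\qquad(i\neq j).$$
Fix a sequence $i_1,\dots,i_M$ in which each $i$ occurs $m_i$ times, and put
$$y_k=x_{i_1}+\dots+x_{i_k},\qquad E_k=E\otimes(L_{i_1}\otimes\dots\otimes L_{i_{k-1}})^{-1}.$$
The sheaf $E|_{Y_0}$ is filtered with quotients $E_k|_{Z_{i_k}}$. We can therefore write
$$\sigma(0)=\sigma_1\otimes\dots\otimes\sigma_M,\qquad\sigma_k\in\lambda(Z_{i_k},E_k).$$

Suppose first that $n=1$. We identify $\omega_{Y/D}$ with $\det\Omega_Y$ by means of $dt$, and give it a smooth metric with Chern form $\kappa$. The curves $Z_i$ carry the metrics given by adjunction, $\omega_{Z_i}=\omega_{Y/D}\otimes L_i|_{Z_i}$. On the smooth fibers we use the metric
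\begin{equation}\label{eq:adm}
e^{\sum\gamma_iu_i}\,\|\cdot\|^2_{\omega_{Y/D}},\qquad\gamma_i\in\mathbb R .
\end{equation}
The metrics of \cite{Er} are of this form, with $-\sum\gamma_iZ_i$ the discrepancy $\Gamma=\omega_{Y/D}-\pi^*\omega_{X/D}$. So is the metric induced by an embedding of any $X$ in a hermitian manifold, if $Y$ is chosen so that the tangent lines of the fibers extend to a line subbundle of the ambient tangent bundle.

Put $v_i=\sum_{j\neq i}m_ju_j$. For a double point $p\in Z_i\cap Z_j$ put
$$m_p=m_i+m_j,\qquad v_p=\sum_{j'\neq i,j}m_{j'}u_{j'}(p),\qquad n_p=\log\|ds_i\wedge ds_j\|^2(p),$$
where the last norm is that of $\omega_{Y/D}\otimes L_i\otimes L_j$.

\begin{T}\label{thm:curves}
Let $X\to D$ be any degeneration of compact Riemann surfaces, with the metric \eqref{eq:adm}. Put $\alpha=\frac r{12}(2\kappa+\sum\gamma_ix_i)-\frac12c_1(E)$. Then
\begin{align*}
Q_{X_t}(\sigma(t))\approx{}&\Big(-\frac r{12}\big(\chi(Y_0)-\chi(Y_t)\big)+\sum_i\gamma_i\int_{Z_i}\alpha\Big)\ell+\sum_{k=1}^MQ_{Z_{i_k}}(\sigma_k)\\
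&-\frac r6\log\fM-r\rho\sum_pm_p+J_1+J_2+\sum_{i,j}\gamma_im_j[i,j](\alpha),
\end{align*}
where $\fM=\prod m_i^{-m_i\chi(Z_i^\circ)}$ and
\begin{align*}
J_1&=\sum_{l<k}[i_l,i_k]\Big(\frac12c_1(E)-\frac r4\kappa-\frac r6(y_{k-1}+y_k)\Big),\\
J_2&=-\frac r{12}\Big(\sum_i\int_{Z_i}v_i(\kappa+x_i)+\sum_p(v_p+m_pn_p)\Big).
\end{align*}
\end{T}

By A'Campo's formula \cite{AC}, we have $\chi(Y_t)=\sum m_i\chi(Z_i^\circ)$, and the monodromy $T$ satisfies
$$\prod_j\det\big(1-sT\mid H^j(X_t)\big)^{(-1)^{j+1}}=\prod_i(1-s^{m_i})^{-\chi(Z_i^\circ)} .$$
This rational function has a unique expression $\prod_m(1-s^m)^{e_m}$, and $\fM=\prod_m m^{me_m}$. So $\fM$ depends only on the eigenvalues of $T$.

If $X$ is normal and $E$ comes from $X$, then $t^{-rp_g}\sigma$ is a frame of $\lambda(X/D,E)$, where $p_g=\dim R^1\pi_*\cO_Y$. For this frame and the metrics of \cite{Er}, the coefficient of $\ell$ becomes $-r\Delta_f/12$, where
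$$\Delta_f=12p_g+\Gamma^2+\chi(Y_0)-\chi(Y_t).$$
This is the number $\mu_X+\chi(X_0)-\chi(X_t)$ of \cite{Er}, so Theorem \ref{thm:curves} contains \eqref{eq:Er}.

Next suppose that $X_0$ is reduced, so that $X$ is normal, and that $\omega=\omega_{X/D}$ is invertible. Let $E$ and $\omega$ have smooth metrics on $X$ itself. Let $\nu:C\to X_0$ be the normalization and write $\nu^*\omega=\omega_C(\sum c_qq)$. For each singular point $p$ of $X_0$, let $\delta_p=\dim(\nu_*\cO_C/\cO_{X_0})_p$. Choose a basis $e_p$ of $\det(\nu_*\cO_C/\cO_{X_0})_p$, and coordinates $z_q$ centered at the points $q$ above $p$. A frame $\sigma$ of $\lambda(X/D,E)$ and unit vectors $d_p\in\det E_p$ give an element
$$\sigma_C=\sigma(0)\otimes\bigotimes_p\big(e_p^{r}\otimes d_p^{\delta_p}\big)\in\lambda(C,\nu^*E).$$
Take any smooth metric on $\omega_C$. Put $\phi=\log(\|\cdot\|^2_\omega/\|\cdot\|^2_{\omega_C})$ and
\begin{align*}
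A={}&\int_C\phi\Big(\frac r{12}\big(c_1(\omega)+c_1(\omega_C)\big)-\frac12c_1(E)\Big)\\
&+\frac r{12}\sum_qc_q\log\big(\|dz_q\|^2_{\omega_C}\|z_q^{-c_q}dz_q\|^2_\omega\big)(q).
\end{align*}

\begin{T}\label{thm:reduced}
In this situation
$$Q_{X_t}(\sigma(t))\approx-\frac{r\Delta_f}{12}\,\ell+Q_C(\sigma_C)+A-r\sum_p\Big(2\rho\,\delta_p+\frac16\log K_p\Big).$$
The constant $K_p>0$ depends only on the germ $f:(X,p)\to(\bC,0)$, on $e_p$ and on the $z_q$. It does not depend on $E$, on the metrics, or on the rest of the family. For $f=y^a-x^b$ with $a,b\geq2$ coprime, take $(x,y)=(z^a,z^b)$ and $e_p=\bigwedge_{k\notin a\mathbb N+b\mathbb N}z^k$. Then
$$K_p=a^{a(b-1)}\,b^{b(a-1)}.$$
\end{T}
For a general germ, the proof gives $K_p$ in terms of a resolution.

Finally let $n$ be arbitrary, and give $TY$ a hermitian metric. Let $P$ be the bundle of lines in $T^*Y$. It carries the tautological sequence $0\to U\to TY\to H\to0$, with $H$ of rank one, and we use the induced metrics. Put
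$$h=c_1(H),\qquad\beta=\tTd(U,TY,H),\qquad\theta=\Td(U)\frac{\Td(h)-1}h .$$
For a non-empty set of indices $I$, let $m_I=\sum_{i\in I}m_i$, and let $P_I\subset P$ be the projectivized conormal bundle of $Z_I=\bigcap_{i\in I}Z_i$. It is empty or of dimension $n$. Its points are represented by covectors $\xi=\sum_{i\in I}\xi_i\,ds_i$ with $\xi_i\in L_i^{-1}$. Define a function on $P_I$ and a form on $Y$ by
$$\varepsilon_I=\sum_{i\in I}m_i\log\frac{m_i^2\|\xi\|^2}{\|\xi_i\|^2}+\sum_{j\notin I}m_ju_j,\qquad G_k=\frac{\psi(y_k)-\psi(y_{k-1})}{y_k-y_{k-1}},$$
the quotient being taken in power series.

\begin{T}\label{thm:general}
Suppose that $Y\to D$ is projective, and give $Y_t$ the metric induced from $TY$. Then
\begin{align*}
Q_{Y_t}(\sigma(t))\approx{}&\sum_kQ^*_{Z_{i_k}}(\sigma_k)-\sum_{l<k}[i_l,i_k]\big(\Td(TY)\ch(E)G_k\big)\\
&+\sum_I\int_{P_I}\Big(m_I\beta+\big((m_I-1)\ell+\varepsilon_I\big)\theta\Big)\ch(E).
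\end{align*}
\end{T}
The coefficient of $\ell$ is the one found in \cite{Y1}. Metrics coming from a singular total space are treated in Remark \ref{rem:sing}.

\section{Quillen metrics and the components of the central fiber}
In this section we compute the limit of $Q^*_{Y_t}$. We begin with an estimate for fiber integrals.

\begin{Lem}\label{lem:fp}
Let $\alpha$ be a smooth $(n,n)$-form on $Y$. Let $g$ be a function which, near each point of $Y_0$ and in coordinates where $f$ is a monomial, is a smooth function plus a linear combination of the $\log|z_j|^2$. Let $a_i$ be its coefficient along $Z_i$, and put $g_i=m_ig-a_i\log|f|^2$. Then
$$\int_{Y_t}g\,\alpha\approx\sum_i\int_{Z_i}(a_i\ell+g_i)\,\alpha .$$
In particular $\int_{Y_t}\alpha\approx\sum m_i\int_{Z_i}\alpha$, and
$$\int_{Y_t}u_i\,\alpha\approx\ell\int_{Z_i}\alpha+\sum_jm_j[i,j](\alpha).$$
\end{Lem}
\begin{proof}
By a partition of unity, we may assume that $\alpha$ is supported in a chart with $|z_j|<1$ and $f=z_1^{m_1}\cdots z_s^{m_s}$. Put $\delta=|t|^{1/(2m_1+\dots+2m_s)}$. Up to a null set, $Y_t$ is the disjoint union of the regions $R_i$ where $|z_i|$ is the smallest of $|z_1|,\dots,|z_s|$. The region $R_i$ is a graph with at most $m_i$ sheets over a part of $\{z_i=0\}$. Its slopes $m_j|z_i|/(m_i|z_j|)$ are bounded. On $R_i$ we have $m_ig=a_i\ell+g_i$, and $g_i$ is a smooth function plus a combination of the $\log|z_j|^2$ with $j\ne i$.

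Consider the set where $|z_j|\geq\delta$ for all $j\le s$, $j\neq i$. Above it $|z_i|\le\delta^2$, all $m_i$ sheets lie in $R_i$, and the slopes are $O(\delta)$. Hence the integral of $g\alpha$ over these sheets differs by $O(\delta|\ell|)$ from the integral of $(a_i\ell+g_i)\alpha$ over this set. The complement of the set contributes $O(\delta^2|\ell|)$ to both sides. The last formula uses \eqref{eq:norm}.
\end{proof}

Theorem \ref{thm:BL} requires a compact ambient manifold. The next lemma provides one which varies with $t$.

\begin{Lem}\label{lem:embed}
Suppose that $Y\to D$ is projective. After shrinking $D$, we can realize $Y$ as a locally closed submanifold of a projective manifold $V$ to which $E$ extends, and $f$ as the restriction of a holomorphic function $\tau$ defined near $Y$. Moreover there is a closed submanifold $W\subset V\times D$, submersive over $D$ with fibers $W_t$ of dimension $n+1$, such that:
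\begin{enumerate}
\item $W$ contains the graph of $f$, and near $Y_0$ this graph is the divisor $\tau=t$ of $W$;
\item the subspaces $W$ and $W_0\times D$ coincide modulo $t^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
A twist of $E$ by a relatively very ample bundle is generated by finitely many sections. So we can embed $Y$ in $F\times D$, where $F$ is the product of a projective space and a Grassmannian, in such a way that $E$ comes from an algebraic bundle on $F$. Since $f$ is flat, we obtain a holomorphic map
$$\iota:D\to\operatorname{Hilb}(F)\times\bP^1,\qquad t\mapsto([Y_t],t).$$
Let $B$ be a projective desingularization of the Zariski closure of the image, and put $d=\dim B-1$. As the image is Zariski dense, $\iota$ lifts to $B$. Let $\tau:B\to\bP^1$ be the projection. Then $\tau\iota(t)=t$, so $\iota$ is an embedding.

The universal family $\mathcal Y\subset F\times B$ is flat over $B$ and restricts to $Y$ over $\iota(D)$. The $d$ local equations of $\iota(D)$ form a regular sequence on $\mathcal Y$ and cut out the manifold $Y$. Hence $\mathcal Y$ is smooth along $Y_0$, and these equations have independent differentials there. Let $V$ be a projective desingularization of $\mathcal Y_{\rm red}$ which is an isomorphism near $Y_0$.

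Let $\mathcal I\subset\cO_B$ be the ideal of the length two subscheme $\iota(\{t^2=0\})$. Choose a very ample $\mathcal L$ such that $\mathcal I\otimes\mathcal L$ is globally generated. Take a section $g_0$ of $\mathcal L$ not vanishing at $\iota(0)$, and general sections $g_1,\dots,g_d$ of $\mathcal I\otimes\mathcal L$. The differentials of $g_1,\dots,g_d$ at $\iota(0)$ span the conormal space of $\iota(D)$. The equations $g_1=\dots=g_d=0$ on $V$ are therefore transversal along $Y_0$. They are transversal away from $Y_0$ by Bertini's theorem. Put $b_j(t)=(g_j/g_0)(\iota(t))$ and
$$W=\{g_j=b_j(t)\,g_0,\ j=1,\dots,d\}\subset V\times D .$$
By compactness of $V$, this is submersive over a smaller disc. Property 2 holds because $b_j(t)=O(t^2)$. Property 1 holds because $(\tau,g_1/g_0,\dots,g_d/g_0)$ are coordinates on $B$ in which $\iota(t)=(t,b_1(t),\dots,b_d(t))$.
\end{proof}

In the next statement, $Q^*$ refers to divisors in $Y$, and the normal bundle of $Y_t$ is trivialized isometrically by $df$.

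\begin{Prop}\label{prop:glue}
If $Y\to D$ is projective, then
$$Q^*_{Y_t}(\sigma(t))\approx\sum_kQ^*_{Z_{i_k}}(\sigma_k)-\sum_{l<k}[i_l,i_k]\big(\Td(TY)\ch(E)G_k\big).$$
\end{Prop}
\begin{proof}
We view $Y$ as a divisor in the family $W$ of Lemma \ref{lem:embed}.

\emph{Step 1: choice of metrics.} By properties 1 and 2, the subspace $\{f^2=0\}$ of $Y$ coincides near $Y_0$ with the subspace $\{\tau^2=0\}$ of $W_0$. In particular $Y_0=\sum m_iZ_i$ as a divisor in $W_0$. Over $Y_0$ we get identifications $TY=TW_0$ and $L_i=\cO_{W_0}(Z_i)$. They respect the $s_i$, the $ds_i$, the filtration of $\cO_{Y_0}$, and the trivializations of $\bigotimes L_i^{m_i}$ given by $f$ and by $\tau$. Locally they are induced by biholomorphisms from $Y$ to $W_0$, obtained by lifting coordinate functions.

By a partition of unity we can thus choose metrics on $T_{W/D}$, on $E$ and on the $\cO_{W_0}(Z_i)$ which agree with the given ones over $Y_0$, and for $E$ over all of $Y$. We keep the notation $u_i,x_i,y_k$ on $W_0$. The function $\sum m_iu_i-\log|\tau|^2$ is smooth near $Y_0$ and zero on $Y_0$. After changing one metric, we may assume that it vanishes near $Y_0$. We can then give $\cO_W(Y)$ a metric which is the product metric on $W_0$, and for which the canonical section $s$ satisfies $\|s\|=|\tau-t|$ near $Y$. With these choices, the right side of the proposition has the same value in $W_0$ as in $Y$.

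\emph{Step 2: the left side may be computed in $W_t$.} Put $\mathcal T=TW|_Y$, with any metric. Its subbundles $T_{W/D}$ and $TY$ are the kernels of the surjections $dt$ and $d(\tau-t)$ onto $\cO$. For $t\ne0$ these two forms are independent, with common kernel $TY_t$. Computing $\tTd(TY_t,\mathcal T,\cO^2)$ in two ways gives
$$\tTd(TY_t,TY,\cO)-\tTd(TY_t,TW_t,\cO)=\eta|_{Y_t},$$
where
$$\eta=\tTd(T_{W/D},\mathcal T,\cO)-\tTd(TY,\mathcal T,\cO).$$
The class $\eta$ is smooth on all of $Y$ and does not depend on the metric on $\mathcal T$.

Over $Z_i$, property 2 gives $\mathcal T=TW_0\oplus\cO$. The involution $(v,c)\mapsto(v,d\tau(v)-c)$ exchanges $dt$ and $d(\tau-t)$, and maps $T_{W/D}$ isometrically onto $TY$. Taking an invariant metric on $\mathcal T$, we see that $\eta|_{Z_i}=0$. By Lemma \ref{lem:fp}, $\int_{Y_t}\eta\ch(E)\approx0$. So, up to $\approx$, we may compute $Q^*_{Y_t}$ with $Y_t$ viewed as a divisor in $W_t$.

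\emph{Step 3: the immersion theorem.} Put $\Theta=\Td(T_{W/D})\ch(E)$. Theorem \ref{thm:BL} now gives
$$Q^*_{Y_t}(\sigma(t))\approx Q_{W_t}(\sigma(t))-\int_{W_t}\Theta\,\psi\big(c_1(\cO_W(Y))\big)\log\|s\|^2 .$$
The first term on the right is smooth at $t=0$ by Theorem \ref{thm:BGS}. The second differs from its value at $0$ by $O(|t|^\epsilon)$. Indeed, locally $s$ is a holomorphic function $s_t(z)$ which is not identically zero for $t=0$, and
$$\big|\log|s_t|-\log|s_0|\big|\le\epsilon^{-1}|s_t-s_0|^\epsilon\big(|s_t|^{-\epsilon}+|s_0|^{-\epsilon}\big).$$
For small $\epsilon$, the functions $|s_t|^{-\epsilon}$ are bounded in $L^1_{\rm loc}$ by Weierstrass preparation.

At $t=0$ we view $\sigma_k$ in $\lambda(W_0,E_k)\otimes\lambda(W_0,E_{k+1})^{-1}$. The product of these lines telescopes, so $Q_{W_0}(\sigma(0))=\sum Q_{W_0}(\sigma_k)$. Apply Theorem \ref{thm:BL} to each $Z_{i_k}\subset W_0$, and put $\bar u_k=u_{i_1}+\dots+u_{i_k}$. We obtain
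$$Q^*_{Y_t}(\sigma(t))\approx\sum_kQ^*_{Z_{i_k}}(\sigma_k)-\int_{W_0}\Theta\Big(\psi(y_M)\bar u_M-\sum_ke^{-y_{k-1}}\psi(x_{i_k})u_{i_k}\Big).$$
From $(x+y)\psi(x+y)-y\psi(y)=e^{-y}x\psi(x)$ we get
$$\psi(y_k)\bar u_k-\psi(y_{k-1})\bar u_{k-1}-e^{-y_{k-1}}\psi(x_{i_k})u_{i_k}=G_k\,\big(x_{i_k}\bar u_{k-1}-y_{k-1}u_{i_k}\big).$$
Summing over $k$, the integral becomes $\sum_{l<k}\int_{W_0}\Theta\,G_k\,(x_{i_k}u_{i_l}-x_{i_l}u_{i_k})$. Finally, for a closed $(n,n)$-form $\alpha$, the commutativity of the star product of Green currents \cite[\S2.2]{GS1} says that
$$\int_{W_0}\alpha\,(x_ju_i-x_iu_j)=[i,j](\alpha).\qedhere$$
\end{proof}

\section{The contribution from the multiplicities}
The difference between $Q_{Y_t}$ and $Q^*_{Y_t}$ is an integral over the image of $Y_t$ under the Gauss map $[df]:Y\setminus Y_0\to P$. We pull forms back by this map without mention. The first formula below is the classical description of the limit of the relative conormal spaces. The second computes the finite part that we need.

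\begin{Prop}\label{prop:gauss}
For every smooth $(n,n)$-form $\alpha$ on $P$,
$$\int_{Y_t}\alpha\approx\sum_Im_I\int_{P_I}\alpha,\qquad
\int_{Y_t}\log\|df\|^2\,\alpha\approx\sum_I\int_{P_I}\big((m_I-1)\ell+\varepsilon_I\big)\alpha .$$
\end{Prop}
\begin{proof}
Let $Y'\subset P$ be the closure of the image of the Gauss map. Consider a point of $Y_0$ which lies exactly on the $Z_i$ with $i\in I$, say $I=\{1,\dots,s\}$. Take coordinates with $f=\prod_{i\in I}z_i^{m_i}$. Since $df/f=\sum m_i\,dz_i/z_i$, the points of $Y'$ above it lie in $P_I$.

Near a point of $P_I$ where all $\xi_i$ are non-zero, write $\xi=\sum_{i\in I}\eta_i\,dz_i$ with $\eta_1=1$, and put $z_0=z_1/m_1$. There $Y'$ is the manifold given by $z_i=m_iz_0/\eta_i$ for $i\in I$. It has coordinates $z_0,\eta_2,\dots,\eta_s,z_{s+1},\dots,z_{n+1}$, and $P_I=\{z_0=0\}$. In these coordinates
$$f=z_0^{m_I}\prod_{i\in I}(m_i/\eta_i)^{m_i},\qquad df=(f/z_0)\,\xi .$$
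So $Y'_0=\bigcup P_I$ as a set, $Y'$ is smooth at the general points of $P_I$, and $f$ and $df$ vanish along $P_I$ to orders $m_I$ and $m_I-1$. Moreover
$$m_I\log\|df\|^2-(m_I-1)\log|f|^2=\sum_{i\in I}m_i\log\frac{m_i^2\|\xi\|^2}{|\eta_i|^2}.$$
We have $|\eta_i|=\|\xi_i\|\,\|s_i/z_i\|$, and \eqref{eq:norm} gives $\sum_{i\in I}m_i\log\|s_i/z_i\|^2=-\sum_{j\notin I}m_ju_j$. Hence the right side equals $\varepsilon_I$ on $P_I$.

Now take a normal crossings model of $Y'$. On it $df$ is a holomorphic section of $H^{-1}$ vanishing only over $0$, so Lemma \ref{lem:fp} applies to $g=1$ and to $g=\log\|df\|^2$. The form $\alpha$ restricts to zero on the components whose image in $P$ has dimension less than $n$. The other components map birationally onto the components of the $P_I$, and give the stated terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
On $Y_t$ we have $U=TY_t$. The form $df$ identifies $H$ with $\cO$, with the squared norm multiplied by $\|df\|^{-2}$. By \eqref{eq:BCline},
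$$\tTd(\cS_{Y_t})=\beta+\theta\log\|df\|^2 .$$
Thus $Q_{Y_t}=Q^*_{Y_t}+\int_{Y_t}(\beta+\theta\log\|df\|^2)\ch(E)$, and the theorem follows from Propositions \ref{prop:glue} and \ref{prop:gauss}.
\end{proof}

\begin{Rem}\label{rem:sing}
Let $X\subset\bP^N\times D$ have arbitrary singularities, and give $X_t$ the metric induced by an ambient K\"ahler metric. On a suitable modification of $Y'$, the bundles $TX_t$ with this metric extend to a hermitian bundle $U'$, and the identity is a meromorphic map $j:U\to U'$. The graphs of $wj$, for $w\in\bP^1$, form a hermitian subbundle $\widetilde U$ of $U\oplus U'$ which is $U$ at $w=0$ and $U'$ at $w=\infty$. By Theorem \ref{thm:BGS}, passing from $U$ to $U'$ adds
$$\int_{Y_t\times\bP^1}\log|w|^2\,\Td(\widetilde U)\ch(E)$$
to $Q_{Y_t}$. Choose a normal crossings model of $Y\times\bP^1$ on which $\widetilde U$ extends as a subbundle and $\operatorname{div}(w)$ has normal crossings with the central fiber. Lemma \ref{lem:fp} then gives the divergent part and the limit of this integral as integrals over the central fiber. The divergent parts of such Bott--Chern integrals are studied in \cite{Y2}.
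\end{Rem}

\section{The case of Riemann surfaces}
\begin{proof}[Proof of Theorem \ref{thm:curves}]
The map $Y\to D$ is projective after shrinking $D$: a sum of small discs, one transversal to each component of $Y_0$, is relatively ample.

By Theorem \ref{thm:BGS} and \eqref{eq:BCline}, the factor $e^{\sum\gamma_iu_i}$ adds $\sum\gamma_i\int_{Y_t}u_i\alpha$ to $Q_{Y_t}$. By Lemma \ref{lem:fp}, this accounts for the two terms involving $\alpha$. We may therefore assume that all $\gamma_i$ vanish.

Choose a metric on $TY$ whose determinant is dual to the metric on $\omega_{Y/D}$. Let $Z$ be a smooth fiber or one of the $Z_i$, with $L,s,x$ as in \eqref{eq:Qstar}, and put $w=\log\|ds\|^2$ on $Z$. The isomorphism $TZ\otimes L\simeq\det TY$ is an isometry, so $\tilde c_1(\cS_Z)=0$ and $\tTd(\cS_Z)=\tilde c_2(\cS_Z)/12$. The squared norms of $U$ and $H$ are those of $TZ$ and $L$ multiplied by $e^{w}$ and $e^{-w}$. With $b=\tilde c_2(U,TY,H)$, we get
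\begin{equation}\label{eq:c2}
Q_Z=Q^*_Z+\frac r{12}B(Z)-r\rho\,(Z\cdot Z),\qquad B(Z)=\int_Z\big(b+w\,(c_1(U)-x)\big).
\end{equation}
We have $\sum m_i(Z_i\cdot Z_i)=-\sum_pm_p$. Also $G_k=-\frac12+\frac16(y_{k-1}+y_k)+\cdots$, so the brackets in Proposition \ref{prop:glue} give $J_1$. Hence
\begin{equation}\label{eq:mid}
Q_{Y_t}(\sigma(t))\approx\sum_kQ_{Z_{i_k}}(\sigma_k)-r\rho\sum_pm_p+J_1+\frac r{12}\Big(B(Y_t)-\sum_im_iB(Z_i)\Big).
\end{equation}
We evaluate $B(Y_t)=\int_{Y_t}\big(b+c_1(U)\log\|df\|^2\big)$ by Proposition \ref{prop:gauss}. Write $w_i=\log\|ds_i\|^2$.

For $I=\{i\}$ we have $P_I=Z_i$ and $\varepsilon_I=m_i\log m_i^2+m_iw_i+v_i$. After subtracting $m_iB(Z_i)$, the contribution is
$$\chi(Z_i)\big((m_i-1)\ell+m_i\log m_i^2\big)+\int_{Z_i}v_i\,c_1(U)+m_i\int_{Z_i}w_ix_i .$$
On $Z_i$ we have $c_1(U)=-\kappa-x_i-dd^cw_i$ and $dd^cv_i=m_ix_i+\sum_{j\neq i}m_j\delta_{Z_i\cap Z_j}$. So the contribution equals
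\begin{equation}\label{eq:comp}
\chi(Z_i)\big((m_i-1)\ell+m_i\log m_i^2\big)-\int_{Z_i}v_i(\kappa+x_i)-\sum_{j\ne i}\sum_{p\in Z_i\cap Z_j}m_jw_i(p).
\end{equation}

Above a double point $p\in Z_i\cap Z_j$ lies the line $\bP(T_p^*Y)$. On it $c_1(U)=-h$, and $\int b=1$. The latter is the Bott--Chern class of the Euler sequence \cite[\S5]{GS2}; equivalently, the height of $\bP^1_\bZ$ is $\frac12$. We have $\|\xi_i\|=\|\xi\wedge ds_j\|/\|ds_i\wedge ds_j\|$. For the measure $h$, the function $\|\xi\wedge ds_j\|^2/(\|\xi\|^2\|ds_j\|^2)$ is uniformly distributed on $[0,1]$. Therefore
$$\int\log\frac{\|\xi\|^2}{\|\xi_i\|^2}\,h=1+n_p-w_j(p),$$
and the contribution of $p$ is
\begin{equation}\label{eq:node}
-(m_p-1)\ell-m_i\log m_i^2-m_j\log m_j^2-v_p-m_pn_p+m_iw_j(p)+m_jw_i(p).
\end{equation}

In the sum of all the terms \eqref{eq:comp} and \eqref{eq:node}, the $w_i(p)$ cancel. The coefficient of $\ell$ is $\sum m_i\chi(Z_i^\circ)-\chi(Y_0)=\chi(Y_t)-\chi(Y_0)$. The logarithms of the multiplicities add up to $-2\log\fM$. The remaining terms, multiplied by $r/12$, give $J_2$. Substituting in \eqref{eq:mid} completes the proof.
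\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
By Theorem \ref{thm:curves} there is a constant $\Lambda$ such that
$$Q_{X_t}(\sigma(t))+\frac{r\Delta_f}{12}\ell-Q_C(\sigma_C)-A\approx\Lambda .$$
We first check that $\Lambda$ does not depend on the metrics. We use Theorem \ref{thm:BGS}, the equation
$$dd^c\phi=\sum c_q\delta_q-c_1(\omega)+c_1(\omega_C),$$
and the fact that the integral over $X_t$ of a smooth form on $X$ tends to its integral over $C$. Primes denote the new metrics.

If the squared norm on $\omega$ is multiplied by $e^g$, then both the limit and $A$ change by
$$\int_Cg\Big(\frac r{12}\big(c_1(\omega)+c_1(\omega')\big)-\frac12c_1(E)\Big).$$
If this is done on $\omega_C$, then $Q_C(\sigma_C)$ changes by the same expression with $\omega_C$ in place of $\omega$, and $A$ changes by its negative. Now change the metric on $E$, so that the squared norm on $\det E$ is multiplied by $e^g$. The vectors $d_p$ must be rescaled, and the limit minus $Q_C(\sigma_C)$ changes by
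$$\sum_p\delta_p\,g(p)-\frac12\int_Cg\,\big(c_1(\omega)-c_1(\omega_C)\big).$$
The change in $A$ is $\frac12\int_C\phi\,dd^cg$. The two agree because $\sum_{q\mapsto p}c_q=2\delta_p$ on a Gorenstein curve.

It remains to write $\Lambda$ as a sum of local terms for one choice of metrics. Take small disjoint neighborhoods $N_p$ of the singular points, and make $E$ a trivial hermitian bundle on each of them. Choose $Y\to X$ isomorphic away from these points, with the strict transform of $X_0$ equal to $C$. We regard $C$ as a single divisor $Z_0$ of multiplicity one, and put it first in the sequence $(i_k)$. For a curve $Z_i$ above $p$, take $u_i$ supported above $N_p$, and define $u_0$ by \eqref{eq:norm}. Give $\omega_{Y/D}=\pi^*\omega\otimes\cO(\Gamma)$ the product metric and $\omega_C$ the adjunction metric. Then $\phi$ is also supported above the $N_p$. Over $N_p$, all these choices can be made in terms of the germ of $f$ alone.

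We next compare frames. The cone of $\cO_X\to R\pi_*\cO_Y$ is a direct sum of complexes supported at the points $p$. The determinant over $D$ of each summand is generated by a power of $t$, and these generators turn $\sigma$ into the frame $\sigma_Y=t^{rp_g}\sigma$. Restriction to $t=0$ gives the first of the maps
$$\cO_{X_0}\to R\pi_*\cO_{Y_0}\to\nu_*\cO_C .$$
The cones of the two maps and of their composite are supported at the points $p$, and depend only on the germs. The determinant of the first cone has just been trivialized, and $e_p$ trivializes that of the composite at $p$. By additivity of determinants we obtain a basis $\varsigma_p$ of
$$\bigotimes_{k:\ \pi(Z_{i_k})=p}\lambda\big(Z_{i_k},(L_{i_1}\otimes\dots\otimes L_{i_{k-1}})^{-1}\big),$$
depending only on $e_p$ and the local choices, such that $\sigma_Y(0)=\pm\sigma_C\otimes\bigotimes_p\varsigma_p^{\,r}$. Here the $L_i$ belonging to other singular points are trivialized, isometrically, by the $s_i$.

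Apply Theorem \ref{thm:curves} to $\sigma_Y$. The term $k=1$ is $Q_C(\sigma_C)$. Each of the other constant terms, and also $A$, is a sum of contributions located above the $N_p$, since each non-zero bracket involves an exceptional curve. As $E$ is trivial there, these contributions are $r$ times those for $E=\cO$. So $\Lambda=r\sum_p\Lambda_p$, with $\Lambda_p$ defined by the data at $p$. Changing the auxiliary choices at one point changes neither $\Lambda$ nor the other summands. Thus $\Lambda_p$ is independent of these choices, and we define $K_p$ by $\Lambda_p=-2\rho\delta_p-\frac16\log K_p$. Its value for $y^a-x^b$ is computed in Corollary \ref{cor:ab} below.
\end{proof}

\section{Discriminants and the example of cuspidal curves}
Let $Z$ be a smooth proper curve with connected geometric fibers over a scheme, and $L$ a line bundle on it. Deligne \cite{De} constructed an isomorphism
$$\lambda(Z,L)^{12}\simeq\langle\omega_Z,\omega_Z\rangle\otimes\langle L,L\otimes\omega_Z^{-1}\rangle^6,$$
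canonical up to sign and compatible with base change. Over $\bC$, if it sends $\sigma^{12}$ to $\upsilon$, then
\begin{equation}\label{eq:Del}
6\,Q_Z(\sigma)=\log\|\upsilon\|+6\rho\,\chi(Z);
\end{equation}
see \cite{GS3,Er} for the constant. In a degeneration, the inverse isomorphism for $L=\cO$ is Deligne's discriminant. Its order of vanishing for a regular total space is due to T. Saito \cite{Sa}. When there are natural integral frames, Theorem \ref{thm:curves} also gives its leading coefficient.

\begin{Prop}\label{prop:disc}
Suppose that $Y\to D$ has connected fibers and comes from a flat projective curve over $\bZ[t]$ whose total space is smooth over $\bZ$. Suppose that its fiber at $t=0$ is $\sum m_iZ_i$, where the $Z_i$ are smooth over $\bZ$, have connected geometric fibers, and meet transversally along pairwise disjoint sections. Let $\sigma$ and $\upsilon$ generate $\lambda(\cO)$ and $\langle\omega,\omega\rangle$ over $\bZ[t]$. Then, under Deligne's isomorphism,
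$$\upsilon=\pm\,\fM\,t^{\Delta_f}\,(1+O(t))\,\sigma^{12}.$$
\end{Prop}
\begin{proof}
We denote hermitian line bundles over $\bZ$ additively, by the symbols of their Chern forms. Let $(L\cdot N)_i$ be the logarithm of the norm of a generator of $\langle L,N\rangle_{Z_i/\bZ}$. It is bilinear and symmetric. Let $|N|_p$ be the logarithm of the norm of a generator of $N$ along the section $p$. By the definition of the metric on the Deligne pairing, for $i\neq j$,
\begin{equation}\label{eq:pair}
(x_i\cdot N)_j=\sum_{p\in Z_i\cap Z_j}|N|_p+\frac12\int_{Z_j}u_i\,c_1(N).
\end{equation}
Hence $[i,j](c_1(N))=2(x_i\cdot N)_j-2(x_j\cdot N)_i$ for all $i,j$.

Apply Theorem \ref{thm:curves} with $E=\cO$, $\gamma_i=0$ and integral generators $\sigma_k$. Write $x=x_{i_k}$ and $y=y_{k-1}$. By \eqref{eq:Del},
$$6\,Q_{Z_{i_k}}(\sigma_k)=\big((\kappa+x)^2+6y(y+\kappa+x)\big)_{i_k}+6\rho\,\chi(Z_{i_k}).$$
Put $N_k=3\kappa+2y_{k-1}+2y_k$. Since $y_M$ is the trivial hermitian bundle,
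$$6J_1=\sum_{l<k}\Big((x_{i_k}\cdot N_k)_{i_l}-(x_{i_l}\cdot N_k)_{i_k}\Big)=-\sum_k\big(3\kappa y_k+2y_k^2+y_{k-1}N_k\big)_{i_k}.$$
On the $k$-th curve the two quadratic expressions add up to $\kappa^2-x(\kappa+x)$.

At a double point $p\in Z_i\cap Z_j$, the section $ds_i\wedge ds_j$ and the $s_{j'}$ with $j'\neq i,j$ are generators. So $|\kappa+x_i+x_j|_p=n_p/2$ and $|m_ix_i+m_jx_j|_p=-v_p/2$. Therefore
$$m_j|\kappa+x_i|_p+m_i|\kappa+x_j|_p=\tfrac12(v_p+m_pn_p).$$
With $m_ix_i=-\sum_{j\ne i}m_jx_j$ and \eqref{eq:pair}, this gives $6J_2=\sum_im_i\big(x_i(\kappa+x_i)\big)_i$. Altogether
$$6\,Q_{Y_t}(\sigma)\approx-\Delta_f\log|t|-\log\fM+\sum_im_i(\kappa\cdot\kappa)_i+6\rho\,\chi(Y_t).$$
The Deligne pairing on $Y_0$ is the product of those on the $Z_i$, taken with their multiplicities, and its metric is continuous in $t$ \cite{Mo}. So $\log\|\upsilon(t)\|$ tends to $\sum m_i(\kappa\cdot\kappa)_i$. Comparing with \eqref{eq:Del} for $Y_t$, we find $|\upsilon/\sigma^{12}|\sim\fM|t|^{\Delta_f}$. Since $\upsilon/\sigma^{12}\in\mathbb Q(t)$, the result follows.
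\end{proof}

\begin{Cor}\label{cor:ab}
For $f=y^a-x^b$, with the choices of Theorem \ref{thm:reduced}, we have $K_p=a^{a(b-1)}b^{b(a-1)}$.
\end{Cor}
\begin{proof}
We may use any family containing this germ. Take $X=\{y^a-x^b=tw^{ab}\}$ in the weighted projective plane $\bP(1,a,b)$ over $\bZ[t]$. It is smooth over $\bZ[t]$ along $w=0$, and its affine part is $\mathbb A^2_\bZ$. The Euclidean algorithm resolves the cusp by blowing up sections over $\bZ$, and gives a model $Y$ as in Proposition \ref{prop:disc}. Three exceptional curves have $\chi(Z_i^\circ)\neq0$. Their multiplicities are $a,b,ab$, and the Euler characteristics are $1,1,-1$. So
$$\fM=\frac{(ab)^{ab}}{a^ab^b}=a^{a(b-1)}b^{b(a-1)} .$$
Let $\sigma,\upsilon$ be generators over $\bZ[t]$ for the family $X$. They differ from those for $Y$ by units of $\bZ[t,t^{-1}]$, that is, by signs and powers of $t$. By Proposition \ref{prop:disc} and \eqref{eq:Del}, the constant term of $6Q_{X_t}(\sigma)$ is
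$$\log\|\upsilon(0)\|+6\rho\,\chi(X_t)-\log\fM .$$

On the other hand, the normalization is $C=\bP^1_\bZ$ with coordinate $z$, and $e_p$ is an integral basis. So $\sigma_C$ is an integral generator. Near $p$ the bundle $\omega$ is generated over $\bZ$ by the residue of $dx\wedge dy/f$. This pulls back to $\pm z^{-c}dz$, where $c=(a-1)(b-1)$. As in \eqref{eq:pair}, $6A$ is therefore the logarithm of the norm of a generator of
$$\langle\cO(c\cdot0),\omega_C\otimes\nu^*\omega\rangle=\langle\nu^*\omega,\nu^*\omega\rangle\otimes\langle\omega_C,\omega_C\rangle^{-1}.$$
Since $\nu$ is birational on every fiber over $\bZ$, we have $\langle\nu^*\omega,\nu^*\omega\rangle=\langle\omega,\omega\rangle_{X_0}$. By \eqref{eq:Del} for $C$,
$$6\,Q_C(\sigma_C)+6A=\log\|\upsilon(0)\|+6\rho\,\chi(C).$$
As $\chi(C)-\chi(X_t)=2\delta_p$, the definition of $K_p$ gives $K_p=\fM$.
\end{proof}

The same computation for the conic $xy=tw^2$ gives $K_p=1$ for an ordinary double point, with the coordinates $x,y$ on the branches and $e_p=(1,0)$.

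Elliptic curves provide an independent check. For a Weierstrass equation over $\bZ[t]$, Deligne's discriminant is the classical one up to sign. In the table, $\fM$ is computed from the monodromy on $H^1$ alone.
$$\begin{array}{l|c|c|l}
\text{equation}&\det(1-sT)&\fM&\text{discriminant}\\\hline
y^2+xy=x^3+t&(1-s)^2&1&-t-432\,t^2\\
y^2=x^3+t&1-s+s^2&6^6/(2^23^3)=432&-432\,t^2\\
y^2=x^3+tx&1+s^2&4^4/2^2=64&-64\,t^3\\
y^2+ty=x^3&1+s+s^2&3^3=27&-27\,t^4
\end{array}$$
The second line is the example which closes \cite{Er}. Its monodromy eigenvalues, the primitive sixth roots of unity, determine the coefficient $432$ and hence the constant term of the Quillen metric.

\end{document}
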